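\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The exact remainder in the Wiener-Ikehara theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of the remainder in the Wiener-Ikehara and Ingham-Karamata theorems when the Laplace transform has an analytic continuation with a prescribed bound. The region and the bound are described by arbitrary continuous monotone functions, and the Tauberian condition is one-sided and flexible. This sharpens the analytic case of Debruyne's quantified Wiener-Ikehara theorem to its final form.
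\end{abstract}

\maketitle

\section{Introduction}

The Wiener-Ikehara theorem converts the boundary behavior of a Laplace transform into an asymptotic formula for a monotone function. We recall its classical form \cite[Ch.~III]{Kor}.

\begin{theorem}
Let $\tau$ be non-decreasing on $[0,\infty)$ and let $\LL\{\tau;s\}=\int_0^\infty e^{-sx}\tau(x)\,dx$ converge for $\Re s>1$. If $A>0$ and $\LL\{\tau;s\}-A/(s-1)$ extends continuously to $\Re s\ge1$, then $\tau(x)\sim Ae^x$.
\end{theorem}

Most applications call for an error term; see \cite{PTZ} for a guide to the arithmetic ones. Analytic continuation alone does not provide one \cite{DV}. One needs both a region and a bound. Let $G,K:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing, and write $s=\sigma+it$. The standard hypothesis on the transform $g$ of the remainder is that
\begin{equation}\label{hyp}
g \text{ is analytic on }\Omega_G=\Big\{s:|\sigma|\le\frac1{G(|t|)}\Big\}\quad\text{and}\quad g(s)\ll\frac{K(|t|)}{1+|t|}\ \text{ there}.
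\end{equation}

Much of the work on \eqref{hyp} concerns the companion Ingham-Karamata theorem. Put
\[
M_K(t)=G(t)\log(tK(t)),\qquad M_{K,\log}(t)=G(t)\log(tK(t)\log t).
\]
Extending work of Batty and Duyckaerts \cite{BD}, Stahn \cite{St} obtained the rate $1/M_{K,\log}^{-1}(x)$ for Lipschitz functions, provided $K(t)\ll\exp\exp((tG(t))^{1-\varepsilon})$. He obtained $1/M_K^{-1}(x)$ if $K$ also has positive increase. Debruyne \cite[Ths.~1.3 and 1.4]{D1} treated one-sided conditions and the Wiener-Ikehara theorem, and exchanged the growth restriction for a regularity condition on $M_{K,\log}$. In \cite[Th.~2.1]{D2} he allowed flexible main terms $e^{\beta x}F(x)$ and seven types of boundary behavior. Under \eqref{hyp} his bound for $e^{-\beta x}\tau(x)-F(x)$ is, in our notation,
\begin{equation}\label{old}
\inf_{\lambda\ge1}\bigg\{\exp\Big(-\frac{x}{G(\lambda)+675/\lambda}\Big)\int_1^\lambda K(t)\frac{dt}t+\frac{F(x)}\lambda\bigg\},
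\end{equation}
with a refinement when $G(t)/\log^r t$ is eventually non-decreasing for some $r>0$. Optimality in most cases is anticipated in \cite{D2}, but not proved.

In the other direction, following Borichev and Tomilov \cite{BT} and Stahn, Debruyne and Seifert \cite{DS} showed that the Ingham-Karamata rate cannot be better than $1/M_K^{-1}(x)$ when $M_K$ grows at most exponentially. In \cite{D1} this was extended to the range
\begin{equation}\label{dexp}
\log K(t)\ll e^{CtG(t)}\quad\text{for some }C>0.
\end{equation}
These results leave a gap when $G$ and $K$ both grow slowly, when they grow irregularly, and when \eqref{dexp} fails. We close it in all cases. For a simple pole our result is the following.

\begin{theorem}\label{sample}
Let $\tau$ be non-decreasing on $[0,\infty)$, with Laplace transform convergent for $\Re s>1$. Suppose that $A>0$ and that $g(s)=\LL\{\tau;s+1\}-A/s$ has an extension satisfying \eqref{hyp}. Then $\tau(x)=Ae^x+O(e^xR(x))$ as $x\to\infty$, where
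\[
R(x)=\inf_{\lambda\ge1}\bigg\{\int_1^\lambda K(t)\exp\Big(-\frac x{G(t)}-xe^{-tG(t)}\Big)\frac{dt}t+\frac1\lambda\bigg\}.
\]
Conversely, if a positive function $\rho$ can take the place of $R$ for all such $\tau$, then $R(x)\ll\rho(x)$ as $x\to\infty$.
\end{theorem}

Compared with \eqref{old}, the exponential has moved inside the integral, and the loss caused by $675/\lambda$ has become a gain, the term $xe^{-tG(t)}$. Both changes matter. For $K=1$ and $G(t)=\log\log t$ we save a factor $x/\log^2x$. For irregular $K$ we can have $R(x)\ll x^{-1/2}\log x$ along a sequence on which \eqref{old} decays as slowly as one likes. The new term also shows that the rate $1/M_K^{-1}(x)$ can be beaten, along a sequence, once \eqref{dexp} is relaxed.

Several of our tools are borrowed. Test functions with $y\phi(y)\ge0$ are Debruyne's device \cite[Lemma 3.1]{D1}. Cut-offs built from convolutions of box functions are classical \cite[\S1.3]{Ho} and were used for this problem in \cite{D1}. Translated high-frequency packets serve as extremal examples in \cite{DS}. We add three things. One family of cut-offs, with unequal box widths, serves both the upper and the lower bound. A two-constants estimate propagates the smallness of $g(s)e^{sx}$ away from the real axis, which produces the term $xe^{-tG(t)}$. Finally, we superpose packets over many scales.

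Section \ref{s2} states the main theorem, together with a by-product for ultradifferentiable boundary behavior. The four classes of finite smoothness in \cite{D2} are not considered here. Section \ref{s3} contains the proofs, and Section \ref{s4} gives corollaries and examples.

We write $f\ll g$ or $f=O(g)$ for $|f|\le Cg$, and $f\asymp g$ when both $f\ll g$ and $g\ll f$. Implied constants may depend on the functions in the hypotheses, but never on $x$ or on auxiliary parameters such as $\lambda,T,\delta,m,n$.

\section{Statement of the main theorem}\label{s2}

\subsection{Preliminaries}
Functions on $[0,\infty)$ are extended by zero. The Fourier transform is $\hat f(y)=\int e^{-ity}f(t)\,dt$, and likewise for measures. A function is called analytic on a closed region if it is continuous there and analytic in the interior.

A \emph{weight} is a function $\Phi:[0,\infty)\to(0,\infty)$ such that, for some $\alpha\in(0,1)$,
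\begin{equation}\label{weight}
\Phi(u)\ll\Phi(x)e^{|u-x|^\alpha},\qquad u,x\ge0.
\end{equation}
Examples are $(1+x)^a$ with $a$ real, and $\exp(\pm x^\alpha)$. Every weight satisfies $|\log\Phi(x)|\le x^\alpha+O(1)$.

We fix $\gamma\in(\alpha,1)$ and an even smooth probability density $b$, supported in $[-1,1]$, with
\[
|\hat b(y)|+|\hat b'(y)|\ll e^{-|y|^\gamma}.
\]
A suitable Gevrey bump function will do \cite[\S1.3]{Ho}. We write $b_a(t)=b(t/a)/a$.

\subsection{The hypotheses on the Laplace transform}
Let $G,K$ be as in the introduction and put $\delta_0=1/G(0)$. The class $\mathcal A(G,K)$ consists of the real locally integrable $S$ on $[0,\infty)$ for which $g(s)=\LL\{S;s\}$ converges absolutely for $\sigma>0$ and has an extension satisfying \eqref{hyp}. With $K(t)=tH(t)$, this corresponds to the class $\mathcal T_{\mathrm{An}}(G,H)$ of \cite{D2}; see Remark \ref{dil}.

\subsection{The Tauberian condition}
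We ask that, for some constants $C,X>0$,
\begin{equation}\label{T}\tag{T}
S(x+y)-S(x)\ge-Cy\big(\Phi(x)+|S(x)|\big),\qquad x\ge X,\quad 0\le y\le1.
\end{equation}
No bound for $S$ is assumed. If $h>0$ and $h(S+F)$ is eventually non-decreasing, then
\begin{equation}\label{hF}
S(x+y)-S(x)\ge F(x)-F(x+y)-\Big(1-\frac{h(x)}{h(x+y)}\Big)\big(S(x)+F(x)\big)
\end{equation}
for large $x$ and $y\ge0$. Thus \eqref{T} covers the Wiener-Ikehara case $h=e^{\beta x}$ and the Ingham-Karamata case $h=1$. More generally, if $h_{\mathrm D}\ll h$, the Tauberian condition of \cite[\S2.3]{D2} implies \eqref{T} for every weight $\Phi\gg F_{\mathrm D}+Fh_{\mathrm D}/h$.

\subsection{The main theorem}
Define
\[
w_x(t)=K(t)\exp\Big(-\frac x{G(t)}-xe^{-tG(t)}\Big),\qquad
R(x)=\inf_{\lambda\ge1}\bigg\{\int_1^\lambda w_x(t)\frac{dt}t+\frac{\Phi(x)}\lambda\bigg\}.
\]
The function $w_x$ is non-decreasing. For large $x$ the infimum is therefore attained at the unique $\lambda_x>1$ with
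\begin{equation}\label{cross}
w_x(\lambda_x)=\Phi(x)/\lambda_x,
\end{equation}
and
\begin{equation}\label{Rmin}
R(x)=\int_1^\infty\min\Big\{w_x(t),\frac{\Phi(x)}t\Big\}\frac{dt}t\ \ge\ \frac{\Phi(x)}{\lambda_x}.
\end{equation}
Since $w_x(t)$ decays exponentially in $x$ for fixed $t$, we have $\lambda_x\to\infty$.

\begin{theorem}\label{main}
Let $G,K:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing, and let $\Phi$ be a weight.
\begin{enumerate}
\item[(i)] If $S\in\mathcal A(G,K)$ satisfies \eqref{T}, then $S(x)\ll R(x)$ as $x\to\infty$.
\item[(ii)] For every unbounded set $E\subset(0,\infty)$ there is $S\in\mathcal A(G,K)\cap C^1[0,\infty)$ with $|S|+|S'|\le\Phi$ and
\[
\liminf_{x\to\infty,\ x\in E}\frac{S(x)}{R(x)}<0<\limsup_{x\to\infty,\ x\in E}\frac{S(x)}{R(x)}.
\]
\end{enumerate}
Hence a positive function $\rho$ satisfies $S\ll\rho$ at infinity for all $S$ as in \emph{(i)} if and only if $R\ll\rho$ at infinity.
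\end{theorem}

For the last assertion, if $R\not\ll\rho$, apply (ii) to a sequence along which $R/\rho\to\infty$.

\begin{remark}\label{dil}
By \eqref{Rmin}, replacing $w_x(t)$ by any function between $w_x(t)$ and $w_x(ct)$, with $c>0$ fixed, changes $R$ by a bounded factor. So $e^{-tG(t)}$ may be replaced by $e^{-ctG(t)}$, and $K(t)$ by $K(ct)$. In particular it is immaterial whether the bound in \eqref{hyp} is written with $|t|$ or, as in \cite{D2}, with $|s|$. For the same reason the continuity of $K$ is only a convenience.
\end{remark}

Our cut-offs also improve the ultradifferentiable cases of \cite[Th.~2.1]{D2}. Let $M_n$ be a positive logarithmically convex sequence with $M_n\gg(cn)^n$ for some $c>0$. Since $(M_n/M_{n-1})^n\ge M_n/M_0$, there is $L>0$ with $M_n\ge LnM_{n-1}$ for all $n\ge1$. Put $M(z)=\sup_{n\ge0}\log(z^n/M_n)$.

\begin{theorem}\label{ultra}
Let $G,H$ be positive and non-decreasing. Let $S$ be real and locally integrable, and suppose that it satisfies \eqref{T} and $S(x)\ll\Phi(x)$ for large $x$. Assume that $\LL\{S;s\}$ extends continuously to $\sigma=0$, with a smooth boundary function $g_0(t)$ such that
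\[
\int_{-\lambda}^\lambda|g_0^{(n)}(t)|\,dt\ll M_nG(\lambda)^nH(\lambda),\qquad n\ge0,\quad\lambda\ge1.
\]
Then, with $\epsilon(\lambda)=3e^{-L\lambda G(\lambda)/22}$ and as $x\to\infty$,
\[
S(x)\ll\inf_{\lambda\ge1}\bigg\{H(\lambda)\exp\bigg(-M\Big(\frac x{G(\lambda)(1+\epsilon(\lambda))}\Big)\bigg)+\frac{\Phi(x)}\lambda\bigg\}.
\]
One may replace $\epsilon(\lambda)$ by $0$ whenever $L\lambda G(\lambda)\ge22\log x$.
\end{theorem}

In \cite{D2} the denominator is $G(\lambda)+\kappa/\lambda$ for a constant $\kappa$, and the bound $S\ll F$ is derived from the hypothesis $E_*(x,1)\ll F(x)$ made there. We do not claim that Theorem \ref{ultra} is optimal.

\section{Proof of the main theorem}\label{s3}

\subsection{The test functions}
We write $\|\cdot\|$ for the total variation of a measure.

\begin{lemma}\label{mu}
Let $\delta>0$ and let $1\le m\le n$ be integers. There is an even probability measure $\mu$, supported in $|t|\le e\delta(1+\log(n/m))$, such that
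\[
\|\mu^{(j)}\|\le e^mj!\,(e\delta)^{-j}\quad(0\le j\le n),\qquad|\hat\mu(y)|\le e^{m+1-\delta|y|}\quad(\delta|y|\le n).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the convolution of the uniform distributions on $[-a_i,a_i]$, where $a_i=e\delta/\max\{i,m\}$ and $1\le i\le n$. Then $\sum a_i\le e\delta(1+\log(n/m))$. The derivative of the $i$th factor has total variation $1/a_i$. Differentiating the first $j$ factors once each gives
\[
\|\mu^{(j)}\|\le(e\delta)^{-j}\prod_{i\le j}\max\{i,m\}\le(e\delta)^{-j}j!\,\frac{m^m}{m!}\le e^mj!\,(e\delta)^{-j}.
\]
For the last claim take $j=\lfloor\delta|y|\rfloor$, and use $|y|^j|\hat\mu(y)|\le\|\mu^{(j)}\|$ and $j!\le(\delta|y|)^j$.
\end{proof}

Suppose that
\begin{equation}\label{adm}
T\ge1,\qquad e\delta\big(1+\log(n/m)\big)\le T/4.
\end{equation}
The \emph{cut-off with parameters} $(T,\delta,m,n)$ is $\chi=\mathbf 1_{[-3T/2,3T/2]}*b_{T/4}*\mu$, and its \emph{kernel} is $p=\hat\chi/2\pi$. The function $\chi$ is smooth and even, equals $1$ on $[-T,T]$, and vanishes outside $[-2T,2T]$. Moreover,
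\begin{equation}\label{chi}
|\chi^{(j)}|\le e^mj!\,(e\delta)^{-j}\quad(0\le j\le n),\qquad p(y)\ll Te^{-|Ty/4|^\gamma}.
\end{equation}

\begin{lemma}\label{shift}
Let $\chi$ be this cut-off and let $f$ be analytic on the rectangle $-\delta\le\sigma\le0$, $|t|\le2T$. Then
\[
\bigg|\int f(it)\chi(t)\,dt-\int_{-T}^Tf(-\delta+it)\,dt\bigg|\le4Te^m\Big(\max_{\sigma=-\delta}|f|+e^{-n}\max|f|\Big),
\]
where both maxima are restricted to the part $T\le|t|\le2T$ of the rectangle.
\end{lemma}

\begin{proof}
We use the almost analytic extension $\tilde\chi(\sigma,t)=\sum_{j<n}\chi^{(j)}(t)(-i\sigma)^j/j!$. It equals $1$ for $|t|\le T$, and $|\tilde\chi|\le2e^m$ on the rectangle by \eqref{chi}. Let $J(\sigma)=\int f(\sigma+it)\tilde\chi(\sigma,t)\,dt$. Since $\partial_\sigma f=-i\partial_tf$, an integration by parts gives
\[
J'(\sigma)=\int f\,(\partial_\sigma+i\partial_t)\tilde\chi\,dt=\frac{i(-i\sigma)^{n-1}}{(n-1)!}\int f(\sigma+it)\chi^{(n)}(t)\,dt.
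\]
By \eqref{chi}, $|J(0)-J(-\delta)|\le2Te^{m-n}\max|f|$. It remains to split $J(-\delta)$ at $|t|=T$.
\end{proof}

\subsection{The Tauberian condition}
The next lemma adapts \cite[Lemma 3.1]{D1}.

\begin{lemma}\label{taub}
Suppose that $S$ is locally integrable, satisfies \eqref{T}, and $|S(u)|\le B\Phi(u)$ for $u\ge X$. Let $p$ be the kernel of a cut-off with first parameter $T$. Then, for $x\ge2X+2$,
\[
|S(x)|\le C_1\sup_{|y|\le1}|(S*p)(x+y)|+C_1(1+B)\frac{\Phi(x)}T.
\]
The constant $C_1$ depends only on $\Phi,\alpha,\gamma,b$, the constants in \eqref{T}, and an upper bound for $\int_0^X|S|$.
\end{lemma}

\begin{proof}
By \eqref{chi}, the part of $S$ on $[0,X)$ contributes $O(Te^{-(Tx/8)^\gamma})=O(\Phi(x)/T)$ to $(S*p)(x+y)$ when $|y|\le1$. We may therefore assume that $S$ vanishes on $[0,X)$. Using \eqref{T} for $|y|\le1$ and \eqref{weight} for $|y|>1$, we get
\begin{equation}\label{sg}
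\operatorname{sgn}(y)\big(S(x)-S(x+y)\big)\le C'(1+B)\Phi(x)|y|e^{|y|^\alpha},\qquad y\in\mathbb R.
\end{equation}

Let $\phi(y)=cy\,\hat b((y-1)/2)^2$. As $\hat b$ is real and even, we can choose $c>0$ so that $\int\phi=1$. Also $y\phi(y)\ge0$, and $\hat\phi$ is supported in $[-1,1]$. Put $\phi_\pm(y)=T\phi(\pm Ty)$. Then
\begin{equation}\label{mom}
\int|y|e^{|y|^\alpha}|\phi_\pm(y)|\,dy\ll1/T.
\end{equation}
Multiplying \eqref{sg} by $|\phi_\pm(y)|$ and integrating, we find
\[
\pm\Big(S(x)-\int S(x+y)\phi_\pm(y)\,dy\Big)\le C''(1+B)\frac{\Phi(x)}T.
\]
Since $\chi=1$ on $[-T,T]$, we have $p*\phi_\pm=\phi_\pm$. So $S$ may be replaced by $S*p$ in the last integral. By \eqref{weight} and \eqref{chi}, $(S*p)(x+y)\ll B\Phi(x)e^{|y|^\alpha}$. Hence, by \eqref{mom}, the range $|y|>1$ contributes $O(B\Phi(x)/T)$. The range $|y|\le1$ gives the supremum in the statement.
\end{proof}

\begin{lemma}\label{apriori}
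If $S\in\mathcal A(G,K)$ satisfies \eqref{T}, then $S(x)\ll\Phi(x)$ for large $x$.
\end{lemma}

\begin{proof}
Let $x\ge X+1$ and $0\le y\le\min\{1,1/(2C)\}$. Applying \eqref{T} at $x$ and at $x-y$ gives
\[
-2|S(x-y)|-\Phi(x-y)\le S(x)\le2|S(x+y)|+\Phi(x).
\]
Averaging over $y$ yields $S(x)\ll\Phi(x)+\int_{x-1}^{x+1}|S|$. After increasing $X$ by $1$, we conclude that $S$ is locally bounded on $[X,\infty)$ and is $O_\varepsilon(e^{\varepsilon x})$ there for each $\varepsilon>0$.

For $0<\varepsilon\le1$ put $S_\varepsilon(u)=e^{-\varepsilon u}S(u)$. Then $B_\varepsilon=\sup_{u\ge X}|S_\varepsilon(u)|/\Phi(u)$ is finite, and $S_\varepsilon$ satisfies \eqref{T} with constant $C+1$. Thus Lemma \ref{taub} applies with $C_1$ independent of $\varepsilon$.

Fix $T=\max\{1,2C_1,8e\delta_0\}$ and $\delta=1/G(2T)$, and let $\varepsilon\le\delta$. Use the cut-off with parameters $(T,\delta,m,2m)$, where $m=\lceil\delta x/2\rceil$. We have
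\begin{equation}\label{pars}
(S_\varepsilon*p)(u)=\frac1{2\pi}\int g(\varepsilon+it)e^{itu}\chi(t)\,dt.
\end{equation}
By Lemma \ref{shift} with $f(s)=g(s+\varepsilon)e^{su}$, this is $O(e^{-\delta x/2})=O(\Phi(x))$ for $|u-x|\le1$, uniformly in $\varepsilon$. Lemma \ref{taub} and the boundedness of $S$ on $[X,2X+2]$ now give $B_\varepsilon\le O(1)+B_\varepsilon/2$. So $B_\varepsilon$ is bounded, and we let $\varepsilon\to0$.
\end{proof}

Once $S\ll\Phi$ at infinity, dominated convergence shows that \eqref{pars} also holds for $\varepsilon=0$.

\subsection{The upper bound}
Let $S$ be as in Theorem \ref{main}(i). Dividing $S$ by a constant, we may assume that the implied constant in \eqref{hyp} is $1$. Let $x$ be large, and put $\lambda=\lambda_x$ and $f(s)=g(s)e^{sx}$. Define $U_0$ by $U_0G(U_0)=25\log x$, and set
\begin{gather*}
U=\min\{\lambda,U_0\},\qquad\delta=\frac1{G(U)},\qquad\nu=UG(U),\qquad c_0=\frac{1-\alpha}{200},\\
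m=\lceil xe^{-4c_0\nu}\rceil,\qquad W=\log\frac{\Phi(x)}\lambda+xe^{-\nu}.
\end{gather*}
As $x\to\infty$, both $U$ and $\nu$ tend to infinity. Also $U\ll\log x$, $\nu\le25\log x$ and $1/\nu\le\delta\le\delta_0$. It follows that $m\ge x^{(1+\alpha)/2}$ and, because $\pi<4$, that
\begin{equation}\label{sizes}
x^\alpha+xe^{-\nu}=o(m),\qquad m=o(\delta xe^{-\pi c_0\nu}).
\end{equation}
From $w_x(U)\le w_x(\lambda)$ and \eqref{cross} we get
\begin{equation}\label{KU}
\log K(U)\le\delta x+W.
\end{equation}

The following lemma is the source of the term $xe^{-tG(t)}$. The function $f$ may be exponentially large at height $U$, but it is exponentially small on the negative real axis, and at small heights the second effect wins.

\begin{lemma}\label{prop}
Suppose that $\lambda\le U^2$ and that $x$ is large. Then, for $|t|\le c_0U$,
\[
|f(s)|\le\begin{cases}e^{m/2}&\text{if }-\delta\le\sigma\le0,\\ e^W&\text{if }-\delta\le\sigma\le-\delta/2,\\ e^{-2m}&\text{if }\sigma=-\delta/2.\end{cases}
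\]
\end{lemma}

\begin{proof}
Since $S$ is real, we may assume $t\ge0$. Put
\[
\eta=x^{\alpha-1},\quad\ell=\delta+\eta,\quad V=2x^\alpha,\quad D=\ell x+W-V.
\]
As $\lambda\le U^2$, \eqref{sizes} shows that $V$ and $W$ are $o(m)$. Hence $\ell\sim\delta$ and $D\sim\delta x$.

We work in the rectangle $-\delta\le\sigma\le\eta$, $0\le t\le U$, which lies in $\Omega_G$. Let $\theta=(\eta-\sigma)/\ell\in[0,1]$, so that $x\sigma=x^\alpha-\theta\ell x$. Consider the subharmonic function
\[
v=\log|f|-\theta W-(1-\theta)V.
\]

On the left side, $v\le0$ by \eqref{KU}. On the right side we use Lemma \ref{apriori} and the inequality $u^\alpha\le(1-\alpha)x^\alpha+\alpha\eta u$. They give $g(\eta+it)\ll e^{(1-\alpha)x^\alpha}/\eta$, so again $v\le0$. On the bottom, $\log|f|\le\log K(0)+x\sigma\le V-\theta\ell x$, so $v\le-\theta D$. On the top, \eqref{KU} gives $\log|f|\le W+(1-\theta)\ell x$, so $v\le(1-\theta)D$.

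The function
\[
P=2D\cos\Big(\frac{\pi\theta}2\Big)e^{-\pi(U-t)/(2\ell)}-\frac D\pi\sin(\pi\theta)\,e^{-\pi t/\ell}
\]
is harmonic. It majorizes these four bounds, because $\cos(\pi\theta/2)\ge1-\theta$ and $\sin\pi\theta\le\pi\min\{\theta,1-\theta\}$. By the maximum principle, $v\le P$ on the rectangle.

Now let $t\le c_0U$. Then $\pi(U-t)/(2\ell)\ge\nu$ and $t/\ell\le c_0\nu$. Since $\cos(\pi\theta/2)\le\pi(1-\theta)/2$, \eqref{sizes} yields
\[
\log|f|\le W+(1-\theta)\,o(m)-\frac D\pi e^{-\pi c_0\nu}\sin\pi\theta.
\]
This proves the first bound. If $\sigma\le-\delta/2$, then $\theta\ge1/2$ and $\sin\pi\theta\ge2(1-\theta)$. By \eqref{sizes} we then have $\log|f|\le W-12(1-\theta)m$ for large $x$. This proves the second bound. It also proves the third, since $1-\theta\ge1/4$ when $\sigma=-\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $f_y(s)=f(s)e^{sy}$ for $|y|\le1$, so that $f_y\ll|f|$ on $\Omega_G$. By Lemmas \ref{taub} and \ref{apriori}, \eqref{pars} and \eqref{Rmin}, it suffices to find a cut-off with $T\asymp\lambda$ such that, uniformly in $y$,
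\[
I=\int f_y(it)\chi(t)\,dt\ll R(x).
\]

\emph{Case 1: $U=\lambda$.} Use the parameters $(c_0\lambda/2,\delta/2,m,2m)$, which satisfy \eqref{adm} for large $x$. Lemmas \ref{shift} and \ref{prop} give
\[
I\ll\lambda e^m\big(e^{-2m}+e^{-2m}e^{m/2}\big)\ll\lambda e^{-m/2}\ll\Phi(x)/\lambda,
\]
since $\lambda\ll\log x$ and $m\ge x^{(1+\alpha)/2}$.

\emph{Case 2: $U=U_0<\lambda$.} Put $w^0_x(t)=K(t)e^{-x/G(t)}$. This function is non-decreasing, and $w_x^0\le ew_x$ on $[U,\infty)$. In particular $w^0_x(\lambda)\ll R(x)$.

Let $T=\lambda/2$ and $\delta_1=1/G(\lambda)$, and use the parameters $(T,\delta_1,1,\lceil\delta_1x\rceil)$. They satisfy \eqref{adm} for large $x$, because $\lambda G(\lambda)>25\log x$ and $8e<25$. Lemma \ref{shift} gives
\[
I=\int_{-T}^Tf_y(-\delta_1+it)\,dt+O(w_x^0(\lambda)).
\]

By Cauchy's theorem we move the path to the curve $\sigma=-1/G(|t|)$, $|t|\le T$, joined to the old endpoints by horizontal segments. On the whole new path $|f|\le w^0_x(\lambda)$, and the total variation of $\sigma$ along it is at most $4\delta_0$. So the horizontal displacements contribute $O(R(x))$ in total. On the curve, $|f|\le w_x^0(|t|)/(1+|t|)$. The part $c_0U\le|t|\le T$ therefore contributes
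\[
\ll R(x)+w_x^0(\lambda)\log\frac1{c_0}+\int_U^\lambda w_x(t)\frac{dt}t\ll R(x).
\]

It remains to treat the arc $|t|\le c_0U$. If $\lambda>U^2$, it contributes
\[
\ll R(x)+w^0_x(U)\log U\ll R(x)+\int_U^{U^2}w_x(t)\frac{dt}t\ll R(x).
\]
If $\lambda\le U^2$, we replace the arc by the segment $\sigma=-\delta/2$, $|t|\le c_0U$, and two horizontal segments at heights $\pm c_0U$. On the latter $|f|\le e^W\le e\Phi(x)/\lambda$. This follows from Lemma \ref{prop} where $\sigma\ge-\delta$, and from \eqref{KU} where $\sigma\le-\delta$. The vertical segment contributes $O(Ue^{-2m})=O(\Phi(x)/\lambda)$. Hence $I\ll R(x)$.
\end{proof}

\subsection{Optimality}
Fix $N$ with $N-5\ge\sqrt{8(2\delta_0+3)}$.

\begin{lemma}\label{packet}
For large $x$, with $\lambda=\lambda_x$, there is a real smooth function $S_x$ on $[0,\infty)$ such that $S_x(x)\ge R(x)/3$ and
\begin{equation}\label{Sx}
|S_x(u)|+|S_x'(u)|\ll\Phi(x)\exp\Big(-|u-x|^\gamma-\frac{\lambda(u-x)^2}{2x}\Big).
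\end{equation}
Its Laplace transform $g_x$ is entire and satisfies \eqref{hyp} uniformly in $x$. Moreover,
\begin{equation}\label{stop}
g_x(s)\ll\frac{e^{-x}}{1+|t|}\qquad\text{if }|\sigma|\le2\delta_0\text{ and }|t|\notin(\sqrt\lambda,2N\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ run through the numbers $\lambda2^{-j}\ge\sqrt\lambda$ with $j=0,1,\dots$. All of them are large when $x$ is. For each $T$, let $\mu$ be the measure of Lemma \ref{mu} with
\[
\delta=1/G(T),\qquad m=\lceil xe^{-T/\delta}\rceil,\qquad n=\lceil\delta x\rceil.
\]
Here $m\le n\le(1+\delta)e^{T/\delta}m$. So $\mu$ is supported in $|t|\le eT+e\delta(1+\delta)\le3T$. Define
\[
k_T(y)=\hat b(Ty)\,\hat\mu(y)\cos(NTy)\,e^{-T^2y^2/x},\qquad S_x(u)=\sum_Tw_x(T)\,k_T(u-x).
\]

Since $k_T(0)=1$ and $w_x$ is non-decreasing, we have $S_x(x)\ge w_x(\lambda)=\Phi(x)/\lambda$ and
\[
S_x(x)\ge\int_{\sqrt\lambda}^\lambda w_x(t)\frac{dt}t\ge\frac12\int_1^\lambda w_x(t)\frac{dt}t.
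\]
Thus $S_x(x)\ge R(x)/3$. Next, $|\hat\mu|\le1$ and $|\hat\mu'|\le3T$, so
\begin{equation}\label{kT}
|k_T(y)|+\frac{|k_T'(y)|}T\ll\exp\Big(-|Ty|^\gamma-\frac{T^2y^2}{2x}\Big).
\end{equation}
By \eqref{cross}, $\sum_TTw_x(T)\le2\Phi(x)$, and \eqref{Sx} follows.

Now let $|\sigma|\le2\delta_0$ and put $\psi_T(s)=\int_{\mathbb R}k_T(y)e^{-sy}\,dy$. For $u\le0$, the right side of \eqref{kT} at $y=u-x$ is at most $e^{-T^2(x+|u|)/2}$. Estimating the integral over $u\le0$ directly if $|t|\le1$, and by parts otherwise, we obtain
\begin{equation}\label{trunc}
\int_0^\infty k_T(u-x)e^{-su}\,du=e^{-sx}\psi_T(s)+O\Big(\frac{Te^{-2x}}{1+|t|}\Big).
\end{equation}

Suppose first that $|t|\notin(T,2NT)$. The product $\hat b(Ty)\hat\mu(y)\cos(NTy)$ is the Fourier transform of a probability measure $\xi$ supported in $(N-4)T\le|v|\le(N+4)T$. Hence
\[
\psi_T(s)=\frac{\sqrt{\pi x}}T\int\exp\Big(\frac{x(s+iv)^2}{4T^2}\Big)\,d\xi(v).
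\]
On the support of $\xi$ we have $|t+v|\ge\max\{(N-5)T,|t|/4\}$. With $T\ge\delta_0$ and our choice of $N$, this gives
\begin{equation}\label{out}
|e^{-sx}\psi_T(s)|\le\frac{\sqrt{\pi x}}T\exp\Big(\Big(2\delta_0+1-\frac{(N-5)^2}8\Big)x-\frac{xt^2}{128T^2}\Big)\ll\frac{\sqrt x\,e^{-2x}}{1+|t|}.
\end{equation}
After multiplication by $w_x(T)$ and summation over $T$, the terms \eqref{out} and the errors in \eqref{trunc} total $O(e^{-x}/(1+|t|))$. This proves \eqref{stop}.

Suppose next that $s\in\Omega_G$ and $T<|t|<2NT$. For given $s$ there are $O(1)$ such $T$, and for these $|\sigma|\le1/G(T)=\delta$. We claim that $|k_T(y)|e^{\delta|y|}\le e^{m+1}|\hat b(Ty)|$. For $|y|\le x$ this follows from Lemma \ref{mu}, and for $|y|\ge x$ from the Gaussian factor. Consequently $\psi_T(s)\ll e^m/T$. Since $w_x(T)e^{\delta x+m}\le eK(T)$, we get
\[
w_x(T)\,|e^{-sx}\psi_T(s)|\ll\frac{K(T)}T\ll\frac{K(|t|)}{1+|t|}.
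\]
Together with the previous paragraph, this proves \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose large $x_j\in E$ with $x_{j+1}\ge2x_j$, and write $\lambda_j=\lambda_{x_j}$. As $\lambda_x\to\infty$, we can arrange that $\lambda_j\ge16(\delta_0+2)$ and that the intervals $(\sqrt{\lambda_j},2N\lambda_j)$ are disjoint. Put
\[
S=c\sum_j(-1)^jS_{x_j}.
\]
By \eqref{Sx} and \eqref{weight}, $S$ is $C^1$, and $|S|+|S'|\le\Phi$ if $c>0$ is small. By \eqref{stop}, the series $\sum_j(-1)^jg_{x_j}$ converges locally uniformly in $|\sigma|<2\delta_0$. Each $|t|$ lies in at most one of the intervals, so the sum satisfies \eqref{hyp}. Thus $S\in\mathcal A(G,K)$.

For $i\ne j$ we have $(x_i-x_j)^2/x_j\ge(x_i+x_j)/8$. So \eqref{Sx} gives
\[
\sum_{j\ne i}|S_{x_j}(x_i)|\ll e^{-(\delta_0+2)x_i}\sum_j\Phi(x_j)e^{-2x_j}=o(R(x_i)),
\]
because $R(x)\ge w_x(1)\ge K(1)e^{-(\delta_0+1)x}$. Therefore $(-1)^iS(x_i)\ge cR(x_i)/4$ for large $i$.
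\end{proof}

\subsection{Ultradifferentiable boundary behavior}
\begin{proof}[Proof of Theorem \ref{ultra}]
Since $S\ll\Phi$, we may assume that $\lambda$ is large. Write $G=G(\lambda)$, and put
\[
\delta=1/(LG),\qquad\vartheta=\exp\big(1-\lambda/(8e\delta)\big).
\]
Then $\vartheta\le1/10$ and $e^\vartheta\le1+\epsilon(\lambda)$. Let $z=x/(G(1+\epsilon(\lambda)))$, and let $n$ attain the supremum defining $M(z)$. Either $n=0$ or $Ln\le M_n/M_{n-1}\le z$, so $n\ll x$.

The parameters $(\lambda/2,\delta,m,n+1)$ with $m=\lceil\vartheta(n+1)\rceil$ satisfy \eqref{adm}. Also $\binom njj!\,M_{n-j}\le L^{-j}M_n$. Leibniz's rule and \eqref{chi} therefore give
\[
\int|(g_0\chi)^{(n)}|\ll e^mM_nG^nH(\lambda)\sum_{j\le n}e^{-j}\ll M_n(e^\vartheta G)^nH(\lambda).
\]
We integrate by parts $n$ times in \eqref{pars} with $\varepsilon=0$. For $|y|\le1$ we have $(x+y)^{-n}\ll x^{-n}$, so $(S*p)(x+y)\ll H(\lambda)e^{-M(z)}$. Lemma \ref{taub} now gives the stated bound. If $L\lambda G\ge22\log x$, we take $z=x/G$ instead, and note that $\vartheta n\ll1$.
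\end{proof}

\section{Corollaries}\label{s4}

We first return to monotone functions. The main term may oscillate.

\begin{corollary}\label{WI}
Let $\beta>0$, and let $\tau,F$ be real and locally integrable on $[0,\infty)$. Suppose that, for large $x$, $\tau$ is non-decreasing and $F$ is locally Lipschitz with $|F|+|F'|\ll\Phi$. Suppose also that $\LL\{\tau;s+\beta\}-\LL\{F;s\}$ converges for $\sigma>0$ and has an extension satisfying \eqref{hyp}. Then
\[
\tau(x)=e^{\beta x}F(x)+O(e^{\beta x}R(x)),\qquad x\to\infty.
\]
If $\beta F+F'\ge c\Phi$ for some $c>0$ and large $x$, then a positive function $\rho$ can replace $R$ for all such $\tau$ only if $R\ll\rho$.
\end{corollary}

\begin{proof}
The function $S=e^{-\beta x}\tau-F$ satisfies \eqref{T} by \eqref{hF}. Its Laplace transform converges absolutely, since $\tau$ is eventually of one sign. So Theorem \ref{main}(i) applies. Conversely, let $S$ be as in Theorem \ref{main}(ii). Then $e^{\beta x}(F+\varepsilon S)$ is eventually non-decreasing for small $\varepsilon>0$.
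\end{proof}

Theorem \ref{sample} is the case $\beta=\Phi=1$, $F=A$. Here the examples are non-decreasing on all of $[0,\infty)$ as soon as $\varepsilon\le A$.

Next we compare $R$ with the known rates. Let $R_0$ be defined like $R$, but with $w_x^0(t)=K(t)e^{-x/G(t)}$ in place of $w_x$. Then $R\le R_0$, and $R_0$ is at most \eqref{old} when $\Phi=F$. Recall that $K$ has \emph{positive increase} if $K(t)\ll(t/\lambda)^aK(\lambda)$ for some $a>0$ and all $1\le t\le\lambda$.

\begin{corollary}\label{rates}
If \eqref{dexp} holds, then $R\asymp R_0$. For $\Phi=1$ and arbitrary $G,K$, the following hold as $x\to\infty$.
\begin{enumerate}
\item[(a)] $R(x)\ll1/M_{K,\log}^{-1}(x)$.
\item[(b)] $R(x)\ll1/M_K^{-1}(x)$ if $K$ has positive increase, or if $G(t)/\log^rt$ is eventually non-decreasing for some $r>0$.
\item[(c)] $\limsup R(x)M_K^{-1}(x)>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
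Assume \eqref{dexp}. Put $q(t)=\min\{w_x^0(t),\Phi(x)/t\}$ and $c=\min\{1,1/(50C)\}$, and let $U_0G(U_0)=25\log x$ as before. By \eqref{Rmin}, $\int_{U_0}^\infty q(t)\,dt/t\le eR(x)$. On $[cU_0,U_0]$ we use $q(t)\le q(t/c)/c$. On $[1,cU_0]$ we have $\log K(t)\ll\sqrt x$ and $G(t)\le25\log x$, so $w_x^0(t)\le\Phi(x)/U_0^2$. Thus $q$ is no larger on $[1,cU_0]$ than anywhere on $[U_0,U_0^2]$. These estimates give $R_0\ll R$.

For (a), take $\lambda=M_{K,\log}^{-1}(x)$ in the definition of $R_0$.

For (b), take $\lambda=M_K^{-1}(x)$, so that $w^0_x(\lambda)=1/\lambda$. It suffices to show that $w_x^0(t)\ll(t/\lambda)^aw^0_x(\lambda)$ on $[1,\lambda]$ for some $a>0$. This is clear under the first assumption. Under the second, for $t_0\le t\le\lambda$ with $t_0$ a large constant,
\[
\frac x{G(t)}-\frac x{G(\lambda)}\ge\frac x{G(\lambda)}\cdot\frac{r\log(\lambda/t)}{\log\lambda}\ge\frac r2\log\frac\lambda t,
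\]
because $x/G(\lambda)=\log(\lambda K(\lambda))\ge\frac12\log\lambda$. The range $t\le t_0$ follows by monotonicity.

For (c), note that $M_K$ is unbounded while $\prod_j(1+2^{-j})$ converges. So $M_K(2t)\ge(1+1/t)M_K(t)$ for infinitely many $t=2^j$. For such $t$ put $x=M_K(t)$. Since $G(2t)e^{-2tG(2t)}\le1/t$, we get $2t\,w_x(2t)\ge1$. Hence $\lambda_x\le2t$ and $R(x)\ge1/(2t)$.
\end{proof}

Theorem \ref{main} with $\Phi=1$ applies whenever $S\in\mathcal A(G,K)$ and $S(x)+Cx$ is non-decreasing. By (a) and (b), both Stahn's growth restriction and the regularity conditions of \cite[Ths.~1.3 and 1.4]{D1} can therefore be deleted. By (c), no choice of $G$ and $K$ allows the rate $o(1/M_K^{-1}(x))$.

\begin{example}[Slow growth]
Let $K=\Phi=1$, and let $G(t)=\log\log t$ for large $t$. Define $V$ by $V\log V=x$, so that $M_K^{-1}(x)=e^V$. For large $v\le V$, convexity gives $x/\log v\ge V+(V-v)/\log V$. Equality holds up to $O(1)$ when $V-v\le\log V$. Substituting $t=e^v$, we find
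\[
R(x)\asymp R_0(x)\asymp e^{-V}\log x.
\]
By contrast, \eqref{old} is $\gg Ve^{-V}\asymp e^{-V}x/\log x$, as one sees by distinguishing $\log\lambda\le V-\log V$ from the opposite case. Here the true remainder lies strictly between the known upper and lower bounds.
\end{example}

\begin{example}[Irregular growth]
Let $G=\Phi=1$, and let $\omega\ge2$ be any non-decreasing unbounded function. Starting from a large $t_1$, put $L_j=\exp(t_j\omega(t_j))$ and $t_{j+1}=\sqrt{L_j}$. Let $K$ be continuous and non-decreasing, with $K=e^{L_j}$ on $[t_j+1,t_{j+1}]$. Then $\log K(t)\le e^{t\omega(t)}$ for $t\ge t_1$.

At $x=L_j$ we have $w_x(t)\le\exp(-xe^{-t})$ for $t\le\sqrt x$, with equality if also $t\ge t_j+1$. Hence
\[
R(x)\asymp\frac1{\log x}=\frac1{t_j\omega(t_j)},\qquad\text{while}\qquad R_0(x)\ge\frac1{M_K^{-1}(x)}\ge\frac1{t_j+1}.
\]
So the term $xe^{-tG(t)}$ cannot be omitted, and the constant $C$ in \eqref{dexp} cannot be replaced by any unbounded non-decreasing function.

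At $x=L_j+\frac12\log L_j$, the choice $\lambda=t_{j+1}$ gives $R(x)\ll x^{-1/2}\log x$. On the other hand, the first term in \eqref{old} exceeds $1$ for all $\lambda\ge t_j+2$. This is due to the term $675/\lambda$ when $\lambda\le t_{j+1}+2$, and to the size of $L_{j+1}$ afterwards. Thus \eqref{old} is $\gg1/t_j$. If $\omega$ grows quickly enough, this tends to zero as slowly as we please in terms of $x$.
\end{example}

\begin{example}[Zero-free regions]
Let $G(t)=c^{-1}\log^r(t+2)$ with $c,r>0$, as in the discussion of the prime number theorem in \cite[\S4]{D2}. For $K(t)=(1+t)^a$ with $a>0$ and $\Phi=1$, Corollary \ref{rates} gives
\[
R(x)\asymp\exp\Big(-\Big(\frac{cx}{a+1}\Big)^{1/(r+1)}\Big).
\]
For $K(t)=\log(t+2)$ and $\Phi(x)=1/(1+x)$, the argument for (b) gives $R\asymp e^{-v}/x$, where $v+\log v+\log x=cx/v^r$. That is,
\[
R(x)\asymp x^{-(r^2+r-1)/(r+1)^2}\exp\big(-(cx)^{1/(r+1)}\big).
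\]
These are the error terms found in \cite{D2} for $\psi(e^x)$ and $\pi(e^x)$, after division by $e^x$. By Corollary \ref{WI}, neither can be improved using only monotonicity and \eqref{hyp}.
\end{example}

\end{document}
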